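\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Vin}{V_{\mathrm{in}}}
\newcommand{\Vout}{V_{\mathrm{out}}}
\newcommand{\Vfar}{V_{\mathrm{far}}}
\newcommand{\symdif}{\mathbin{\triangle}}

\title{The Approximability of Stabilizing Capacitated Matching Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with edge weights and vertex capacities is \emph{stable} if its fractional capacitated matching problem has an integral optimum. This is the condition under which the associated network bargaining game has a stable outcome. The vertex-stabilizer problem is to reach a stable graph by deleting as few vertices as possible. It is polynomial for unit capacities, and Gerstbrein, Sanit\`a and Verberk proved it hard to approximate when capacities are unbounded.

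We classify its approximability under every bound on the capacities. An $n^{1-\varepsilon}$-approximation is NP-hard already when all weights are $1$ and all capacities are $2$. Under the Exponential Time Hypothesis there is no $o(n)$-approximation for weighted graphs with capacities at most $2$, nor for unit-weight graphs with capacities at most $3$ and maximum degree $4$. This is optimal, since the ratio $\varepsilon n$ is achievable for every $\varepsilon>0$.

The remaining case, unit weights and capacities at most $2$, behaves differently. We give an $O(n/\log^{1/4}n)$-approximation for it, and rule out the ratio $o(n/\log^3 n)$ under the same hypothesis.
\end{abstract}

\section{Introduction}

\emph{Network bargaining games}~\cite{KT} and \emph{cooperative matching games}~\cite{SS} are played on a graph $G=(V,E)$ with edge weights $w\ge 0$. The vertices are players, and an edge $uv$ is a possible deal of value $w_{uv}$. In the capacitated bargaining game of Bateni et al.~\cite{BHIM}, player $v$ may close up to $c_v$ deals. The deals then form a \emph{$c$-matching}, that is, a set of edges with at most $c_v$ members at each vertex $v$. Write $\nu^c(G)$ for the largest weight of a $c$-matching, and
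\begin{equation}\label{eq:lp}
 \nu^c_f(G):=\max\{w^\top x : x(\delta(v))\le c_v\ \ \forall v\in V,\ \ 0\le x\le 1\}
\end{equation}
for its fractional relaxation. The graph is \emph{stable} if $\nu^c(G)=\nu^c_f(G)$, and this holds exactly when the bargaining game has a stable outcome~\cite{KT,BHIM}.

An unstable game can be repaired by blocking deals or by blocking players. Minimizing the number of blocked deals is NP-hard even for unit weights and capacities~\cite{Bock}. Minimizing the number of blocked players is the \emph{vertex-stabilizer problem}. For unit capacities it can be solved in polynomial time, as shown in~\cite{AHS,Ito} for unit weights and in~\cite{KS} for arbitrary weights.

The closest earlier work is that of Gerstbrein, Sanit\`a and Verberk~\cite{GSV}. They proved that with capacities the problem is NP-complete even for unit weights, and stated that it has no $n^{1-\varepsilon}$-approximation unless P${}={}$NP. Their reduction starts from an independent domination instance with $n_0$ vertices and $m_0$ edges, and its capacities grow with the instance. It creates $\Theta(n_0m_0)$ vertices. In terms of the number $n$ of vertices of the stabilizer instance, the argument in their arXiv version therefore gives the factor $n^{1/3-\varepsilon}$. Sanit\`a and Verberk~\cite{SV} later showed that the problem becomes polynomial if one lowers capacities instead of deleting vertices.\footnote{We recall a statement of APX-hardness for vertex deletion with capacities at most three in later work of these authors, but have not been able to confirm it. We claim no priority for plain NP-hardness under that bound.}

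Deleting every vertex is an $n$-approximation for an unstable graph. If one first tries all sets of at most $1/\varepsilon$ vertices, the ratio becomes $\varepsilon n$. This leaves two questions.
\emph{
\begin{itemize}
\item[(i)] How large do the capacities have to be before the problem becomes hard?
\item[(ii)] When can the trivial ratio be improved by more than a constant factor?
\end{itemize}
}

\paragraph{Our Results.}
We settle both questions. The table gives the best ratio achievable in polynomial time, assuming the Exponential Time Hypothesis (ETH). The entry ``linear'' means that $\varepsilon n$ is achievable for every $\varepsilon>0$, and that no ratio $o(n)$ is.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc}
 & $c\le1$ & $c\le 2$ & $c\le3$, or any larger bound\\ \hline
arbitrary weights & exact~\cite{KS} & linear (Theorem~\ref{thm:weighted}) & linear\\
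unit weights & exact~\cite{AHS,Ito} & $n/\log^{\Theta(1)}n$ (Theorems~\ref{thm:two} and~\ref{thm:alg}) & linear (Theorem~\ref{thm:three})
\end{tabular}
\end{center}

The answer to (i) is that capacity two is enough. In Section~\ref{sec:two} we prove that an $n^{1-\varepsilon}$-approximation is NP-hard when all weights are $1$ and all capacities are $2$.

For (ii), Sections~\ref{sec:weighted} and~\ref{sec:three} rule out every sublinear ratio in two settings: capacities at most two with arbitrary weights, and capacities at most three with unit weights and maximum degree four. Section~\ref{sec:alg} shows that these restrictions cannot be combined: for unit weights and capacities at most two there is an $O(n/\log^{1/4}n)$-approximation. We do not determine the power of the logarithm in this case. Under ETH it lies between $1/4$ and $3$.

As in~\cite{GSV}, our reductions let a deletion that repairs one gadget destabilize another. The main new ingredients are small graphs that stay unstable under very many deletions. The algorithm adapts three classical tools: the threshold partition of a dual solution~\cite{NT}, the exchange of alternating trails between minimum-cost factors (see~\cite{Murota}), and region growing~\cite{LR}.

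\section{Preliminaries and Notation}\label{sec:prelim}

\paragraph{Problem definition.}
Input graphs are simple, with nonnegative rational weights and nonnegative integer capacities. A \emph{vertex-stabilizer} is a set $S\subseteq V$ for which $G\setminus S$ is stable, and $\OPT$ is the least size of such a set. All approximation algorithms run in polynomial time, and their ratios are functions of $n=|V|$. Stability can be tested in polynomial time, so the decision problem is in NP.

\paragraph{Notation.}
We write $d^M_v$ for the number of edges of $M$ at $v$. Given a $c$-matching $M$, a vertex $v$ is \emph{saturated} if $d_v^M=c_v$. It is \emph{bad} if it is unsaturated and incident with an edge outside $M$. A graph is \emph{full} if it has a $c$-matching without bad vertices. A \emph{trail} is a walk that repeats no edge. It is \emph{alternating} if exactly one of any two consecutive edges is in $M$. In particular, a single edge is an alternating trail.

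We use the following observation twice. In a clique on $s\ge4$ vertices, give one vertex capacity $1$ and the others capacity $2$. Then all vertices can be saturated fractionally: put $\frac1{s-1}$ on the edges at the first vertex and $(2-\frac1{s-1})/(s-2)$ on the other edges.

\paragraph{Duality.}
The dual of \eqref{eq:lp} minimizes $c^\top y+\sum_e z_e$ subject to $y_u+y_v+z_{uv}\ge w_{uv}$ and $y,z\ge0$. By complementary slackness, $G$ is stable if and only if it has a \emph{certificate}. This is a $c$-matching $M$ together with a vector $y\ge 0$ that vanishes on the unsaturated vertices and satisfies
\[
 y_u+y_v\le w_{uv}\quad(uv\in M),\qquad\qquad y_u+y_v\ge w_{uv}\quad(uv\notin M).
\]
The $c$-matching of a certificate has maximum weight.

\begin{lemma}\label{lem:cert}
\begin{enumerate}[(a)]
\item If $(M,y)$ is a certificate and no edge of $M$ leaves $U\subseteq V$, then $G[U]$ is stable. In particular, any union of components of a stable graph is stable.
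\item Let the weights be $1$ and let $(M,y)$ be a certificate. If every vertex of $A\subseteq V$ is joined to an unsaturated vertex by an edge outside $M$, then $G\setminus A$ is stable.
\item A full graph with unit weights is stable.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), restrict the certificate to $U$. In (b) we have $y_a\ge1$ for all $a\in A$. Restricting the optimal dual solution to $G\setminus A$ gives $\nu^c_f(G\setminus A)\le\nu^c(G)-c(A)\le\nu^c(G\setminus A)$. In (c), a $c$-matching without bad vertices attains the upper bound $\frac12\sum_v\min\{c_v,d^E_v\}$ on $\nu^c_f(G)$.
\end{proof}

\paragraph{Complexity assumptions.}
ETH implies that, for some $\delta>0$, 3-SAT with $q$ clauses cannot be solved in time $O(2^{\delta q})$~\cite{IPZ}.

In the \emph{Multicolored Independent Set} (MIS) problem we are given a graph $Q$ on $N$ vertices and a partition of its vertices into nonempty classes $V_1,\dots,V_k$, where $k\ge2$. The question is whether some independent set meets every class. MIS is NP-complete, and W[1]-hard with parameter $k$~\cite{Cygan}. Under ETH there is no constant $C$ such that MIS can be solved in time $O(N^C)$ for every fixed $k$. To see this, split the clauses of a 3-SAT formula into $k$ groups of at most $\lceil q/k\rceil$ clauses. Take the satisfying assignments of the groups as vertices, and join the inconsistent pairs. Then $N\le k8^{\lceil q/k\rceil}$.

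\begin{definition}
A class of vertex-stabilizer instances is \emph{linearly hard} if it admits
\begin{enumerate}[(a)]
\item no $n^{1-\varepsilon}$-approximation for any $\varepsilon>0$, unless P${}={}$NP;
\item no $o(n)$-approximation, unless ETH fails;
\item no $n/\iota(n)$-approximation for any computable, nondecreasing and unbounded function $\iota$, unless FPT${}={}$W[1].
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:gap}
Suppose that from an MIS instance and an integer $T\ge N^2$ one can build, in time polynomial in $T$, an instance of a class $\mathcal C$ with $T\le n=O(kT)$. Suppose that $\OPT\le2k^2$ for yes-instances and $\OPT\ge T$ for no-instances. Then $\mathcal C$ is linearly hard.
\end{lemma}
\begin{proof}
An $r(n)$-approximation decides the MIS instance whenever $2k^2r(n)<T$. For a suitable constant $C$, this follows from $r(n)/n\le1/(Ck^3)$. For (a), assume $\varepsilon\le1$ and take $T=N^{\lceil4/\varepsilon\rceil}$. The condition then holds for all $N\ge C$. For (b) and (c), take $T=N^2$. The condition holds once $N$ exceeds a bound that depends only on $k$, and this bound is computable in case (c). Smaller instances are solved by exhaustive search.
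\end{proof}

\section{Capacity Two with Weights}\label{sec:weighted}

We begin with the shortest reduction.

\begin{theorem}\label{thm:weighted}
The vertex-stabilizer problem with capacities at most $2$ is linearly hard.
\end{theorem}

\paragraph{Overview of the strategy.}
We build a \emph{trap}: a graph on $O(T)$ vertices that no set of fewer than $T$ vertices can stabilize, but that becomes stable when one edge is matched into it from outside. The reduction uses one trap for each color class.

Let $L=5T$. The trap $Y$ consists of vertices $p_1,\dots,p_{L-1}$ and a clique $B$ on $T+3$ vertices, all of capacity $2$. Its edges and their weights are
\[
\begin{aligned}
 w(p_ip_{i+1})&=4L, &\qquad w(p_ip_j)&=2i &&(j\ge i+2),\\
 w(bb')&=2\quad(b,b'\in B), & w(p_ib)&=2i-L+1 &&(i\ge L/2,\ b\in B).
\end{aligned}
\]
The edges $p_ip_{i+1}$ are \emph{heavy} and the others are \emph{light}.

\begin{lemma}\label{lem:trap}
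If $|S|<T$, then $Y\setminus S$ is not stable.
\end{lemma}
\begin{proof}
The number $h$ of surviving heavy edges is at least $L-2-2(T-1)=3T$, so $h>L-h$. A heavy edge outweighs any two light edges. Hence a maximum-weight $c$-matching $M$ of $Y\setminus S$ contains all $h$ heavy edges. Call each unit of capacity that they leave over a \emph{slot}. Give a slot at $p_i$ the value $i$ and a slot in $B$ the value $1$, and let $\Phi$ be the total value of all slots.

Associate the interval $[i,j]$ with a light edge $p_ip_j$ of $M$, the interval $[i,L]$ with an edge $p_ib$ of $M$, and the interval $[0,i]$ with an unused slot at $p_i$. By the choice of weights, the light edges of $M$ have total weight
\begin{equation}\label{eq:light}
 \Phi-(\text{total length of the intervals})-(\text{number of unused slots in }B).
\end{equation}
Let $q$ be the number of edges $p_ib$ in $M$, and let $0\le j<L$. Modulo $2$, the number of intervals containing $[j,j+1]$ equals $q$ plus the number of slots at vertices $p_i$ with $i>j$. The latter number is odd exactly when $p_jp_{j+1}$ is a surviving heavy edge. If $q$ is even, the total length is thus at least $h>L-h$. If $q$ is odd, it is at least $L-h$, and some slot in $B$ is unused. In both cases \eqref{eq:light} is smaller than $\Phi-(L-h)$.

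A fractional solution does better. Take the path through all surviving vertices $p_i$ in increasing order. Its last vertex has index at least $L-T$, so we can join it to a vertex of $B\setminus S$. Since $|B\setminus S|\ge4$, we can then saturate $B\setminus S$ fractionally. This solution uses all heavy edges, and its light edges have weight exactly $\Phi-(L-h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Start from the MIS instance $Q$, with capacity $1$ on its vertices and weight $3$ on its edges. Attach to every vertex $v$ a new neighbor $v'$ of capacity $1$, by an edge of weight $3$. For each class $V_i$ add a trap $Y^i$, and join one vertex $b^i$ of its clique to all of $V_i$ by edges of weight $1$. The resulting graph $G$ has $2N+k(6T+2)$ vertices.

Let $I$ be an independent set with one vertex in each class, and delete the $k$ vertices $v'$ with $v\in I$. Let $M$ contain the edges $vv'$ for $v\notin I$. For each $i$, let it also contain a path that starts with $p_1,\dots,p_{L-1}$ in $Y^i$, runs through the whole clique ending in $b^i$, and continues to the vertex of $I\cap V_i$. Put $y=3$ on $V(Q)\setminus I$, and $y=0$ on $I$ and on the vertices $v'$. In each trap put $y=1$ on the clique, $y_{p_1}=0$, and $y_{p_j}=\min\{j,L-2\}$ for $j\ge2$. Every edge of $Q$ has an end outside $I$, and the other conditions for a certificate follow directly from the weights. So $\OPT\le k$.

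Conversely, let $|S|<T$ and let $(M,y)$ be a certificate for $G\setminus S$. By Lemmas~\ref{lem:cert}(a) and~\ref{lem:trap}, some edge of $M$ leaves each trap. So $M$ contains edges $b^iv_i$ with $v_i\in V_i$ for all $i$. If $v_iv_j$ were an edge of $Q$, it could replace $b^iv_i$ and $b^jv_j$ and increase the weight of $M$. Hence $v_1,\dots,v_k$ are independent, and Lemma~\ref{lem:gap} applies.
\end{proof}

\section{Capacity Two with Unit Weights}\label{sec:two}

Throughout this section all weights are $1$ and all capacities are $2$.

\begin{theorem}\label{thm:two}
With all weights $1$ and all capacities $2$, the vertex-stabilizer problem is NP-complete, and it has no $n^{1-\varepsilon}$-approximation for any $\varepsilon>0$ unless P${}={}$NP. Under ETH it has no $o(n/\log^3n)$-approximation.
\end{theorem}

We again need a trap. This time its size is larger by a logarithmic factor.

\begin{lemma}\label{lem:X}
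For every $h\ge0$ one can construct a graph $X_h$ on $O((h+1)2^h)$ vertices that has a Hamiltonian path, and such that $X_h\setminus S$ is unstable whenever $|S|<2^h$.
\end{lemma}
\begin{proof}
Each $X_h$ will have a vertex of degree one, its \emph{tip}, at which the Hamiltonian path starts. Let $X_0$ be $K_4$ with a pendant tip. Then $\nu^c(X_0)=4$ and $\nu^c_f(X_0)=4.5$.

To obtain $X_{h+1}$, take two copies of $X_h$. To the tip of each copy attach a \emph{tail}, which is a path of $2^{h+1}+1$ new vertices. Add a vertex $r$ adjacent to all vertices so far. Finally add a new tip $u$, adjacent only to the free end of the first tail. A Hamiltonian path runs from $u$ through the first tail, the first copy, $r$, the second copy and the second tail. The bound on the size follows from $|V(X_{h+1})|=2|V(X_h)|+2^{h+2}+4$.

Suppose that $|S|<2^{h+1}$ and that $X_{h+1}\setminus S$ has a certificate $(M,y)$. We first show that $G'=X_{h+1}\setminus(S\cup\{r\})$ is stable. We may assume $r\notin S$. Let $M'$ be the restriction of $M$ to $G'$. Each tail has at least two surviving vertices, and these lie on no cycle of $G'$. So each of the two components of $X_{h+1}\setminus\{r\}$ contains two surviving vertices of $M'$-degree at most one. At most one of these four vertices is $u$, and at most two are matched to $r$. A remaining one is unsaturated and is joined to $r$ by an edge outside $M$. By Lemma~\ref{lem:cert}(b), $G'$ is stable.

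In $G'$, the tail vertices, the old tips and $u$ have degree at most two, so their capacity constraints are redundant. The edges outside the two copies therefore add the same amount to $\nu^c$ and to $\nu^c_f$. It follows that both copies are stable after deleting $S$. One of them contains fewer than $2^h$ vertices of $S$, which contradicts the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take a 3-SAT formula with $q$ clauses, and let $T=2^h$ with $h\ge1$. For a variable $x$ with $o_x\ge1$ occurrences, let $m_x=2o_x+2$. Then $\sum_xm_x\le12q$. We build $G$ from two kinds of gadgets.
\begin{itemize}
\item For each variable $x$, take a copy $X^x$ of $X_h$. For each of the two literals of $x$, take $m_x$ disjoint paths with $T+1$ inner vertices each. The $2m_x$ ends of these paths are the \emph{blockers} of the literal. Add a set $Z_x$ of $m_x+1$ vertices, each adjacent to all of $X^x$ and to all inner vertices of the paths of both literals.
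\item For each clause $C$, take a copy $X^C$ of $X_h$. For each literal $\ell\in C$, add a vertex $a_{C,\ell}$ adjacent to all of $X^C$ and to all blockers of $\ell$.
\end{itemize}
The number of vertices satisfies $T\le n=O(qhT)$.

\begin{claim}
If the formula is satisfiable, then $\OPT\le26q$. Otherwise $\OPT\ge T$.
\end{claim}
\begin{proof}
Given a satisfying assignment, delete the blockers of all true literals. For each clause $C$, keep one vertex $a_{C,\ell}$ with $\ell$ true and delete the others. These are at most $24q+2q$ deletions. The vertex kept for $C$ closes the Hamiltonian path of $X^C$ into a cycle. The vertices of $Z_x$ close the Hamiltonian path of $X^x$ and the $m_x$ shortened paths of the true literal into cycles. Take these cycles together with the paths of the false literals. The only unsaturated vertices are blockers of false literals, and these now have degree one. So the remaining graph is full, and hence stable.

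Conversely, let $|S|<T$ and let $(M,y)$ be a certificate for $G\setminus S$. Fix a variable $x$, and suppose that $S$ contains more than $2m_x+2$ blockers of its two literals. For each deleted blocker, consider the nearest surviving inner vertex on its path. These vertices are distinct, because every path keeps at least two inner vertices. Each of them has at most one surviving neighbor outside $Z_x$. Since $M$ has at most $2m_x+2$ edges at $Z_x$, one of them has no $M$-edge to $Z_x$, and is thus unsaturated. By Lemma~\ref{lem:cert}(b), $G\setminus(S\cup Z_x)$ is stable. But $X^x\setminus S$ is a union of components of this graph, contrary to Lemma~\ref{lem:X}.

So one literal $\ell$ of $x$ loses at most $m_x+1$ blockers and keeps at least $m_x-1>2o_x$ of them. Declare $\ell$ false and its negation true. The matching $M$ has at most $2o_x$ edges at the vertices $a_{C,\ell}$. Hence some surviving blocker of $\ell$ is matched to none of them. This blocker is unsaturated, and it is joined to every surviving $a_{C,\ell}$ by an edge outside $M$.

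If all literals of a clause $C$ were false, Lemma~\ref{lem:cert}(b) would let us delete all vertices $a_{C,\ell}$ and keep the graph stable. Then $X^C\setminus S$ would be stable, again contrary to Lemma~\ref{lem:X}. So the assignment satisfies the formula.
\end{proof}

An $r(n)$-approximation therefore decides satisfiability whenever $26q\,r(n)<T$. For $r(n)=n^{1-\varepsilon}$ with $\varepsilon\le1$, take $h=\lceil(3/\varepsilon)\log_2q\rceil$. The reduction is then polynomial, and $q\,r(n)/T=O(q^2hT^{-\varepsilon})$ tends to zero. For $r(n)=o(n/\log^3n)$, take $h=\lceil\eta q\rceil$ with a constant $\eta>0$. Then $q\,r(n)/T=o(q^2/h^2)$ tends to zero, and we decide 3-SAT in time $2^{O(\eta q)}$. For small $\eta$ this contradicts ETH.
\end{proof}

\section{Capacity Three with Unit Weights}\label{sec:three}

With capacity three the logarithmic loss disappears, even in graphs of bounded degree.

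\begin{theorem}\label{thm:three}
The vertex-stabilizer problem with unit weights, capacities at most $3$ and maximum degree $4$ is linearly hard.
\end{theorem}

\paragraph{Overview of the strategy.}
We express MIS by Boolean constraints and represent each variable by a vertex, its \emph{switch}. A set of switches can stabilize the graph only if it encodes a satisfying assignment. We then attach a long \emph{ring}, which guarantees that a stabilizer containing any other vertex is large.

\paragraph{Constraints.}
For $u\in V_i$ and $j\ne i$, introduce a variable $\xi_{u,j}$. For every nonadjacent pair $u,v$ from different classes, introduce a variable $\zeta_{uv}$. The constraints are:
\begin{enumerate}[1.]
\item for each $i$, the clause $\bigvee_{u\in V_i}\xi_{u,j}$, where $j$ is the least index different from $i$;
\item for $u\in V_i$ and consecutive elements $j<j'$ of $\{1,\dots,k\}\setminus\{i\}$, the clause $\neg\xi_{u,j}\vee\xi_{u,j'}$;
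\item for each variable $\xi_{u,j}$, the clause $\neg\xi_{u,j}\vee\bigvee_{v}\zeta_{uv}$, where $v$ ranges over the non-neighbors of $u$ in $V_j$;
\item for $i<j$, at most one of the variables $\zeta_{uv}$ with $u\in V_i$ and $v\in V_j$ is true (omitted if there are none).
\end{enumerate}
Each variable occurs in at most three constraints. In a satisfying assignment, constraints 1 and 2 give vertices $u_i\in V_i$ with all $\xi_{u_i,j}$ true. Constraints 3 and 4 then force $u_i$ and $u_j$ to be nonadjacent. Conversely, given an independent set with one vertex in each class, make exactly the variables of its vertices and pairs true. This assignment has at most $2k^2$ true variables. It is also \emph{exact}: each clause has exactly one true literal, and each constraint of type 4 has exactly one true variable.

\paragraph{Gadgets.}
For a clause, take an odd cycle with a separate vertex for each literal, and with at most two further vertices. For a positive literal, join its cycle vertex to the switch of the variable. For a negative literal, attach a leaf to its cycle vertex, and join the leaf to the switch.

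For a constraint of type 4 on $m$ variables, take a path $b_1s_1b_2\dots s_{m-1}b_m$ and $m$ triangles. Join $b_i$ to one vertex of the $i$-th triangle. Attach a leaf to a second vertex of that triangle, and join the leaf to the switch of the $i$-th variable.

Let $W$ be the disjoint union of the gadgets, without the switches. Add isolated edges to $W$ until its number $L$ of vertices is at least $4T$. Then $L=O(T)$, since the gadgets have $O(N^2)$ vertices. Counting the edges at switches, all degrees so far are at most three.

For a set $S$ of switches, let $W_S$ be $W$ minus the neighbors of $S$. We identify $S$ with the assignment that makes exactly its variables true. Below, $\nu$ and $\nu_f$ refer to unit capacities.

\begin{lemma}\label{lem:gadgets}
If $S$ violates a constraint, then $\nu(W_S)<\nu_f(W_S)$. If $S$ is exact, then $W_S$ has a perfect matching.
\end{lemma}
\begin{proof}
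A clause without a true literal leaves an odd cycle as a component of $W_S$. A clause with exactly one true literal leaves either an odd cycle minus a vertex or an odd cycle with one leaf. Both have perfect matchings.

In a gadget of type 4, a triangle keeps its leaf exactly when its variable is false, and these four vertices can then be matched among themselves. Let $j\ge1$ variables be true. Match one leafless triangle perfectly together with the path, and put $\frac12$ on the edges of the other leafless triangles. This is a fractional perfect matching, and it is integral if $j=1$. If $j\ge2$, deleting $b_1,\dots,b_m$ leaves $m-1+j>m$ odd components, so there is no perfect matching.
\end{proof}

\paragraph{The ring.}
For each $i\in\mathbb Z_L$ take a set $D_i=\{d_i^1,\dots,d_i^9\}$ and a triangle $C_i$ on $t_i^1,t_i^2,t_i^3$, all with capacity $3$. Take also three \emph{hubs} $h_i^1,h_i^2,h_i^3$ of capacity $1$. Add the following \emph{base edges}:
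\begin{itemize}
\item the \emph{rails} $d_i^jd_{i+1}^j$ for $1\le j\le9$;
\item the \emph{spokes} $t_i^jd_i^j$ and $t_i^jd_{i+1}^{j+3}$ for $1\le j\le3$;
\item a \emph{connector} from $d_i^9$ to the $i$-th vertex of $W$.
\end{itemize}
Join the hubs to $D_i$ so that
\[
 N(h_i^1)=\{d_i^1,d_i^2,d_i^3,d_i^7\},\qquad N(h_i^2)=\{d_i^7,d_i^8,d_i^9\},\qquad N(h_i^3)=\{d_i^4,d_i^5,d_i^6,d_i^8\}.
\]
This completes the graph $G$. Switches get capacity $3$. Each vertex of $W$ gets its degree in $G$ minus one as its capacity. All degrees are at most $4$, all capacities are at most $3$, and $T\le n=O(T)$.

We record three properties of the ring.
\begin{enumerate}[(R1)]
\item If all base edges at $D_i$ are used, then $d_i^7$ and $d_i^8$ each have one unit of capacity left. This suffices to match any two of the hubs. If some base edge at $D_i$ is unused or absent, all three hubs can be matched.
\item A $c$-matching has at most $\lfloor(9+6)/2\rfloor=7$ edges meeting $C_i$. The six spokes, together with $\frac12$ on the three triangle edges, have value $7.5$.
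\item The \emph{standard choice} at $i$ consists of $t_i^1t_i^2$, $t_i^1t_i^3$, all spokes at $C_i$ except $t_i^1d_i^1$, and the edges $h_i^1d_i^1$, $h_i^2d_i^7$, $h_i^3d_i^8$. The standard choices at all $i$, together with all rails and connectors, saturate every ring vertex. They use $19L$ edges inside the ring.
\end{enumerate}
Every edge inside the ring is a rail, meets a triangle, or meets a hub. So no $c$-matching has more than $19L$ such edges.

\begin{lemma}\label{lem:ring}
If $|S|<T$ and $S$ contains a vertex that is not a switch, then $G\setminus S$ is unstable.
\end{lemma}
\begin{proof}
Arrange the $2L$ \emph{blocks} $D_1,C_1,D_2,C_2,\dots$ in a cycle. A block is \emph{damaged} if it meets $S$. Call an undamaged $D_i$ \emph{loose} if it has a neighbor in $S$. By (R1), the surviving hubs of a loose $D_i$ can be matched even if all surviving base edges at $D_i$ are used.

Suppose first that some block is damaged. Since $2L\ge8T$, there is a maximal run of at least four undamaged blocks. Discard any triangles at its ends. This leaves a run $D_i,C_i,\dots,C_{j-1},D_j$ with at least one triangle. One of $C_j$ and $D_{j+1}$ is damaged, so $D_j$ is loose. In the same way $D_i$ is loose. Let $U$ consist of the blocks of this run and their surviving hubs.

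Define $x$ on $G[U]$ as follows. Take all rails, and take the solution of value $7.5$ at $C_i$. Make the standard choice at every index strictly between $i$ and $j$. Finally match the surviving hubs of $D_i$ and $D_j$ by (R1). All edges of $G\setminus S$ that leave $U$ are base edges at $D_i,\dots,D_j$, and $x$ leaves enough capacity in $U$ for all of them. By (R2), the value of $x$ is larger than the size of any $c$-matching of $G[U]$. So every $c$-matching of $G\setminus S$ is improved by replacing its part inside $U$ with $x$.

If no block is damaged, then $S$ contains a hub or a vertex of $W$, so some $D_i$ is loose. Apply the same argument to the whole surviving ring, with the standard choice at every index other than $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $S$ be a set of switches, and let $E_1$ be the set of edges of $G\setminus S$ that are not inside the ring. The capacity constraints of the switches and of the neighbors of $S$ are redundant in $G\setminus S$. The constraint at a vertex of $W_S$ says that one unit of its incident edges must be omitted.

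If $S$ is exact, take the standard choices, all rails, and all of $E_1$ except a perfect matching of $W_S$. No vertex is bad, so $G\setminus S$ is stable. Thus $\OPT\le2k^2$ for yes-instances.

Now let $S$ violate a constraint, and put $s=|V(W_S)|$. The edges of $E_1$ omitted by a $c$-matching cover $V(W_S)$. By Gallai's argument there are at least $s-\nu(W_S)$ of them. Hence
\[
 \nu^c(G\setminus S)\le19L+|E_1|-s+\nu(W_S).
\]
Fractionally, we may omit a maximum fractional matching $f$ of $W_S$, together with the amount $1-f(\delta(v))$ on the connector of each vertex $v$ of $W_S$. With (R3) this gives
\[
 \nu_f^c(G\setminus S)\ge19L+|E_1|-s+\nu_f(W_S).
\]
By Lemma~\ref{lem:gadgets}, $G\setminus S$ is unstable. For a no-instance every set of switches violates a constraint, so Lemma~\ref{lem:ring} gives $\OPT\ge T$. The theorem follows from Lemma~\ref{lem:gap}.
\end{proof}

\section{A Sublinear Approximation}\label{sec:alg}

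We now show that Theorem~\ref{thm:weighted} needs weights and that Theorem~\ref{thm:three} needs capacity three.

\begin{theorem}\label{thm:alg}
The vertex-stabilizer problem with unit weights and capacities at most $2$ has an $O(n/\log^{1/4}n)$-approximation algorithm.
\end{theorem}

\paragraph{Overview of the strategy.}
LP duality reduces the problem to making a graph full, starting from a $c$-matching with $O(\OPT)$ bad vertices. If there are many bad vertices, the trivial solution is good enough. Otherwise we work in rounds. Each round grows a region around the bad vertices along alternating trails. If many vertices lie outside the region, we cut them off at small cost and discard them. If few do, we show that a small number of deletions lets us saturate all remaining vertices.

For capacities in $\{1,2\}$, let $\beta(G)$ be the least size of a set $S$ such that $G\setminus S$ has a $c$-matching saturating all its vertices. Clearly $\beta(G)\le\beta(G\setminus v)+1$.

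Form a multigraph $\hat G$ from $G$ by adding a loop at each vertex of capacity $2$, and an edge from each vertex of capacity $1$ to a new vertex $\rho$. The added edges cost $1$ and the others cost $0$. A \emph{factor} is an edge set $F$ of $\hat G$ with degree $1$ at each vertex of capacity $1$, and with positive even degree at each vertex of capacity $2$. Loops count twice. The \emph{overload} of $F$ is $\ov(F)=\sum_{v\in V}(d^F_v-c_v)$. Then $\beta(G)$ is the least cost of a factor with overload zero.

A minimum-cost subgraph with lower and upper bounds on its degrees can be found in polynomial time~\cite{EJ}. So $\beta(G)$ and a set attaining it can be computed. We can also find an alternating trail between distinct vertices $u$ and $v$, with first and last edges of prescribed types, if one exists. For this, look for a subgraph whose degrees differ from those of $M$ by the corresponding $\pm1$ at $u$ and $v$, and decompose its symmetric difference with $M$.

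The first lemma removes overload when no single vertex has much influence on $\beta$.

\begin{lemma}\label{lem:overload}
Suppose that $\beta(G\setminus a)\le\beta(G)+\lambda$ for all $a\in V$. Then $\beta(G)\le\cost(F)+\frac\lambda2\ov(F)$ for every factor $F$.
\end{lemma}
\begin{proof}
We use induction on $\ov(F)$. The case $\ov(F)=0$ is clear. Otherwise choose a vertex $a\in V$ with $d^F_a\ge4$, and let $F'$ be a factor for $G\setminus a$ with overload zero and cost at most $\beta(G)+\lambda$.

At each $v\in V\setminus\{a\}$, pair every edge end of $F'\setminus F$ with an edge end of $F\setminus F'$. The remaining $d_v^F-c_v$ ends of $F\setminus F'$ are even in number, and we pair them with each other. All vertices of $V$ have even degree in $F\symdif F'$, so $\rho$ does too. Pair the edge ends at $\rho$ arbitrarily. Start at $a$ and follow the pairs until the first return to $a$. This gives a closed trail $P$.

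Both $F_1=F\symdif P$ and $F_2=F'\symdif P$ are factors for $G$. Indeed, $F_1$ has degree $d_a^F-2$ at $a$, and $F_2$ has degree $2$ there. At any other vertex of $V$, each pair of two $F$-ends used by $P$ moves two units of overload from the first factor to the second. Hence $\ov(F_1)+\ov(F_2)=\ov(F)-2$, and the total cost is unchanged. Applying the induction hypothesis to $F_1$ and $F_2$ gives
\[
 2\beta(G)\le\cost(F)+\beta(G)+\lambda+\tfrac\lambda2\bigl(\ov(F)-2\bigr).\qedhere
\]
\end{proof}

The second lemma makes a family of trails edge-disjoint without creating many new ends.

\begin{lemma}\label{lem:uncross}
Let $P_1,\dots,P_m$ be trails, and let $U$ be the set of vertices that occur an odd number of times as their ends. There are at most $6m$ edge-disjoint subtrails of $P_1,\dots,P_m$ whose union has odd degree exactly at the vertices of $U$.
\end{lemma}
\begin{proof}
We maintain a set of \emph{nodes} and a set of edge-disjoint subtrails, called \emph{pieces}, whose ends are nodes. Initially the nodes are the ends of the $P_i$ and there are no pieces. Let $H$ be the graph formed by the nodes and pieces.

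While the ends of some $P_i$ lie in different components of $H$, take a shortest subtrail of $P_i$ that joins two different components. None of its edges or inner vertices lies in $H$. Add it as a piece. If one of its ends is not yet a node, make it a node and split the old piece through it in two. Throughout, any two nodes in the same component are joined by a sequence of pieces. Each step merges two components and adds at most three pieces, so there are at most $6m$ pieces in the end.

For each $i$, choose a sequence of pieces that joins the ends of $P_i$. Keep the pieces that are used an odd number of times in total.
\end{proof}

The next lemma describes one round. All its implied constants are absolute.

\begin{lemma}\label{lem:round}
Let $G$ have at most $n$ vertices and capacities in $\{1,2\}$, and let $M$ be a $c$-matching with at most $t$ bad vertices. Let $t\ge1$ and $k\ge2$ be integers with $k^32^{k^3}t\le n$. In time polynomial in $n$ one can find one of the following:
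\begin{enumerate}[(a)]
\item a set $S$ with $|S|=O(n/k)$ such that $G\setminus S$ is full;
\item a partition $V=S\cup\Vin\cup\Vout$ and a $c$-matching of $G[\Vin]$ with at most $13\cdot2^{k^3}t$ bad vertices, such that $|S|=O(n/k^2)$, $|\Vout|\ge n/k$, no edge joins $\Vin$ to $\Vout$, and $G[\Vout]$ is full.
\end{enumerate}
\end{lemma}
\begin{proof}
Set isolated vertices aside, and replace each $c_v$ by $\min\{c_v,d^E_v\}$. Now at most $t$ vertices are unsaturated. In any induced subgraph, a vertex that is not bad for the new capacities is not bad for the old ones. We keep the new capacities fixed, and we restrict $M$ whenever we delete a vertex. The components of $(V,M)$ are cycles and paths, where a single vertex counts as a path.

\medskip\noindent\emph{Step 1: choosing a scale.}
For $j=1,\dots,k^3$ let $\lambda_j=n/(k^32^jt)\ge1$. In phase $j$, as long as possible, delete a vertex $v$ of the current graph for which one of the following holds:
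\begin{itemize}
\item $\beta(G\setminus v)>\beta(G)+\lambda_j$;
\item $c_v=1$, and the $M$-path containing $v$ has more than $\lambda_j$ vertices.
\end{itemize}
Let $m_j$ be the number of deletions in phase $j$, and let $z_j=m_1+\dots+m_j$.

The sum of $\beta$ and the number of deleted vertices never decreases and is at most $n$. A deletion of the first kind raises it by more than $\lambda_j$. Next, sum the number of vertices on the $M$-path of $v$ over all $v$ with $c_v=1$. This sum never increases and is at most $2n$. A deletion of the second kind lowers it by more than $\lambda_j$. Therefore $\sum_j\lambda_jm_j\le3n$. Since the $\lambda_j$ halve, $\sum_j\lambda_jz_j\le6n$.

Choose $j$ with $\lambda_jz_j\le6n/k^3$, and return to the graph at the end of phase $j$. From now on $G$ denotes this graph. Put $\lambda=\lambda_j$ and $\tau=t+2z_j$. At most $\tau$ vertices are unsaturated, and
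\begin{equation}\label{eq:tau}
 z_j\le\tau\le\tau\lambda\le13n/k^3,\qquad\tau\le13\cdot2^{k^3}t.
\end{equation}
Moreover, Lemma~\ref{lem:overload} applies to $G$ and $\lambda$.

\medskip\noindent\emph{Step 2: growing a region.}
Obtain $G'$ from $G$ by deleting every $M$-path that has at most $\lambda$ vertices and contains an unsaturated vertex. Each remaining $M$-path has two distinct ends and is of one of two types. A \emph{sink} has two ends of capacity $1$ and at most $\lambda$ vertices. A \emph{root path} has two ends of capacity $2$, which we call \emph{roots}. The roots are the only unsaturated vertices of $G'$.

Let $\dist(v)$ be the least number of alternating trails of $G'$ whose concatenation leads from a root to $v$, or $\infty$ if there is no such walk. Put $K=k^2$ and
\[
 B=\{v:\dist(v)\le K\},\qquad\Vfar=V(G')\setminus B.
\]
For each $v\in B$, fix a walk from a root to $v$ made of $\dist(v)$ alternating trails. Let $u$ and $v$ be consecutive members of $B$ along a root path. Their \emph{link} consists of the walk to $u$, the subpath from $u$ to $v$, and the reverse of the walk to $v$. Both ends of a link are roots.

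Initially no root is \emph{served}. While some link meets a sink and has an unserved end $r$, do the following. Follow the link from $r$ to its first vertex on a sink, and call this walk the \emph{route} of $r$. Declare $r$ served, delete that sink from $G'$, and recompute $\dist$, $B$, $\Vfar$ and the links.

This happens at most $\tau$ times. The set $B$ can only shrink, and root paths are never deleted. From now on all notation refers to the final state. Every link that meets a sink has both ends served, and $|V(G)\setminus V(G')|\le2\tau\lambda$.

\begin{claim}\label{cl:beta}
$\beta(G)\le|\Vfar|+O(n/k)$.
\end{claim}
\begin{proof}
Call a trail \emph{tame} if any two consecutive edges either alternate, or both lie in $M$ and meet at a vertex of $\Vfar$. Subtrails of tame trails are tame. Each link is a concatenation of at most $2K+1$ tame trails. So is each route, because a vertex of a root path that was once outside $B$ lies in $\Vfar$.

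View the links as the edges of a multigraph on the roots. The links along a root path connect its two ends. Adding these connections modulo $2$ and discarding cycles, we obtain a forest in which every root has odd degree. It has at most $\tau$ links. Replace each of its links that meets a sink by the routes of its two ends, and cancel repeated routes in pairs.

We are left with at most $2\tau$ walks. The vertices that occur an odd number of times as their ends are the roots and the last vertices of the remaining routes. Let $U$ be the set of these last vertices. They lie on distinct sinks. Apart from the last vertex of each route, the walks avoid all sinks, including the deleted ones. The walks split into $m\le2\tau(2K+1)$ tame trails. By Lemma~\ref{lem:uncross}, there is an edge-disjoint union $J$ of at most $6m$ tame trails that has odd degree exactly at the roots and at $U$. It has one edge at each $u\in U$, this edge is not in $M$, and no other edge of $J$ meets a sink.

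Start from $M\symdif J$, and remove the edges of the paths deleted at the beginning of Step~2. For each $u\in U$, also remove the edges of its sink between $u$ and an end of the sink other than $u$. Call the result $N$. In $N$, every vertex of capacity $1$ has degree at most $1$, and every vertex of capacity $2$ has even degree.

A passage of a tame trail through a vertex does not change its degree, except that it may lower it by two at a vertex of $\Vfar$. Each of the at most $12m$ trail ends changes a degree by one. Hence $\sum_v\max\{d_v^N-2,0\}\le12m$, and at most $|\Vfar|+12m+2\tau\lambda$ vertices have degree zero in $N$. Add the loop or the edge to $\rho$ at each of these vertices. This gives a factor, and Lemma~\ref{lem:overload} yields
\[
 \beta(G)\le|\Vfar|+12m+2\tau\lambda+6m\lambda=|\Vfar|+O(K\tau\lambda).
\]
By \eqref{eq:tau}, $K\tau\lambda\le13n/k$.
\end{proof}

If $|\Vfar|<n/k$, we return the $z_j$ vertices deleted in Step~1 together with a set attaining $\beta(G)$. By Claim~\ref{cl:beta}, this is outcome (a). So assume $|\Vfar|\ge n/k$.

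\medskip\noindent\emph{Step 3: cutting.}
Let $L_i=\{v:\dist(v)=i\}$. Choose $i\in\{1,\dots,K-1\}$ with $|L_{i-1}\cup L_i\cup L_{i+1}|\le3n/(K-1)$. A trail is \emph{outgoing} if it is an alternating trail of $G'$ that starts in $L_i$ with an edge of $M$. Let $X$ consist of $L_i$ and of all vertices at which some outgoing trail arrives by an edge outside $M$. The reverse of an alternating trail is alternating, so $X\subseteq L_{i-1}\cup L_i\cup L_{i+1}\subseteq B$.

\begin{claim}\label{cl:closed}
If $v\notin X$ is joined to $X$ by an edge of $M$, then every edge of $G'$ at $v$ that is not in $M$ leads to $X$.
\end{claim}
\begin{proof}
Let $xv\in M$ with $x\in X$. We first find an outgoing trail that arrives at $v$ by this edge. If $x\in L_i$, the edge itself is one. Otherwise take an outgoing trail that arrives at $x$ by an edge outside $M$. If it does not contain $xv$, extend it by $xv$. If it does, it cannot traverse this edge from $v$ to $x$, since that would put $v$ in $X$. So a prefix of it arrives at $v$ from $x$.

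Now let $vu$ be an edge of $G'$ outside $M$. If the trail just found does not contain $vu$, we can extend it by $vu$. If it does, it traverses this edge towards $u$, because $v\notin X$. In both cases $u\in X$.
\end{proof}

By Claim~\ref{cl:closed}, every bad vertex of $G'\setminus X$ is a root. Let $\Vin$ and $\Vout$ be the sets of vertices of $G'\setminus X$ with $\dist<i$ and $\dist>i$, respectively. No edge joins them, since an edge is an alternating trail. The set $\Vout$ contains $\Vfar$ and no root, so $G[\Vout]$ is full. The graph $G[\Vin]$ has at most $\tau$ bad vertices, and we add to it the isolated vertices that were set aside. All other vertices form $S$, and $|S|\le z_j+2\tau\lambda+|X|=O(n/k^2)$. By \eqref{eq:tau}, this is outcome (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We may assume that $G$ is unstable and that $n$ exceeds a suitable constant. Deleting a vertex lowers $\nu^c_f$ by at most $2$ and does not raise $\nu^c$. Hence $\nu_f^c(G)-\nu^c(G)\le2\,\OPT$.

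Compute a basic optimal solution $x$ of \eqref{eq:lp} and an optimal dual solution $(y,z)$. The entries of $x$ lie in $\{0,\frac12,1\}$, and the edges with value $\frac12$ form vertex-disjoint odd cycles (see~\cite[Section~2]{SV}). Define
\[
 D=\{v:y_v<\tfrac12\},\qquad H=\{v:y_v=\tfrac12,\ |N(v)\cap D|<c_v\},\qquad A=V\setminus(D\cup H).
\]
By complementary slackness, $x$ saturates $A\cup H$. It equals $1$ on the set $E_D$ of edges from $D$ to $D\cup H$, and it equals $0$ on the edges from $A$ to $A\cup H$. Along a fractional odd cycle we have $y_u+y_v=1$ on every edge, so $y=\frac12$ on all its vertices. Hence $x$ is integral outside $G[H]$.

Give each $v\in H$ the capacity $c'_v=c_v-|N(v)\cap D|\in\{1,2\}$, and let $M$ be a maximum $c'$-matching of $G[H]$. Then
\[
 \nu^c_f(G)=c(A)+|E_D|+\tfrac12c'(H),\qquad\nu^c(G)\le c(A)+|E_D|+|M|.
\]
For the inequality, note that a $c$-matching has at most $c(A)$ edges meeting $A$. Its part inside $H$ becomes a $c'$-matching after dropping at most one edge for each unused edge of $E_D$. It follows that $M$ leaves at most $c'(H)-2|M|\le4\,\OPT$ vertices of $H$ unsaturated.

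Suppose that $S\subseteq H$, and that $G[H]\setminus S$ has a $c'$-matching $N$ without bad vertices. Add to $N$ all edges of $G\setminus S$ outside $G[H]$ on which $x=1$. Assign the value $1$ to $A$, the value $\frac12$ to the saturated vertices of $H\setminus S$, and $0$ to all other vertices. The vertices of $A$ are saturated and are matched only to $D$. Every unmatched edge either meets $A$ or joins two saturated vertices of $H$. So this is a certificate for $G\setminus S$. It therefore suffices to make $(G[H],c')$ full.

If $M$ leaves more than $\sqrt n$ vertices unsaturated, then $\OPT>\sqrt n/4$, and returning $V$ achieves the ratio $4\sqrt n$. Otherwise let $k=\lfloor\frac12(\log_2n)^{1/4}\rfloor$, and apply Lemma~\ref{lem:round} to $(G[H],c')$ with $t=\lceil\sqrt n\rceil$. After outcome (b), delete $S$, set $\Vout$ aside, and repeat on $G[\Vin]$ with $t$ multiplied by $13\cdot2^{k^3}$. Outcome (b) occurs at most $k$ times. The hypothesis of the lemma holds in every round, because for large $n$
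\[
 k^32^{k^3}\bigl(13\cdot2^{k^3}\bigr)^k\lceil\sqrt n\rceil\le2^{2k^4}\lceil\sqrt n\rceil\le n.
\]
After outcome (a), what remains of $G[H]$ is a disjoint union of full graphs, and so it is full. The number of deleted vertices is $k\cdot O(n/k^2)+O(n/k)=O(n/\log^{1/4}n)$. Since $\OPT\ge1$, this proves the theorem.
\end{proof}

\end{document}
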